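# Exact constants and optimal hypotheses in the convex Whitney extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deck and Mudarra proved a convex $C^{1,\omega}$ extension theorem for 1-jets, with sharp Lipschitz constant, for superreflexive spaces and a restricted class of moduli. We give an extension criterion valid in every Banach space and for every modulus. For infinite-dimensional spaces and unbounded moduli, we prove that the best constant in their theorem equals the best constant in a martingale inequality. We show that their hypothesis is necessary up to equivalence, and we replace their Hilbert space constant $8/3$ by the optimal $16/7$. We also solve the convex $C^1$ extension problem for arbitrary subsets of reflexive spaces and of spaces with separable dual, and for compact subsets of all Banach spaces.

## 1. Introduction

### Notation

Throughout, $X\ne\{0\}$ is a real Banach space, and differentiability is in the Fréchet sense. A *modulus* is a concave nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$. Put
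$$\varphi(t)=\int_0^t\omega,\qquad \psi(x)=\varphi(\|x\|).$$
For $\lambda\ge1$ we have the elementary inequalities
$$\tfrac12t\,\omega(t)\le\varphi(t)\le t\,\omega(t/2),\qquad \lambda\varphi(t)\le\varphi(\lambda t)\le\lambda^2\varphi(t).\tag{1}$$

A *jet* on a nonempty set $E\subset X$ is a pair $f:E\to\mathbb R$, $G:E\to X^*$. Write
$$\ell_y(x)=f(y)+G(y)(x-y),\qquad m=\sup_{y\in E}\ell_y,$$
$$Q=\overline{\operatorname{conv}}^{\,w^*}G(E),\qquad L=\sup_E\|G\|.$$
An *extension* always means a differentiable convex $F:X\to\mathbb R$ with $F=f$ and $DF=G$ on $E$. Such an $F$ is automatically $C^1$. A differentiable convex $F$ is an extension exactly when $F\ge m$ on $X$ and $F\le f$ on $E$. An extension with $DF(X)\subset Q$ has the sharp Lipschitz constant $\operatorname{Lip}F=L$.

Let $A(f,G)\in[0,\infty]$ be the least $M$ such that
$$\ell_z(x)\le\ell_y(x)+M\psi(x-y)\qquad(y,z\in E,\ x\in X).$$
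This is $A_{\omega,\mathrm{co}}$ in [DM]. For a differentiable convex $F$, the number $A(F):=A(F,DF)$ is the least $K$ such that
$$F(x+h)\le F(x)+DF(x)h+K\psi(h)\qquad(x,h\in X).$$
Let $\operatorname{Lip}_\omega(DF)=\sup_{x\neq y}\|DF(x)-DF(y)\|/\omega(\|x-y\|)$. By [DM, Theorem 3.2 and Lemma 5.2],
$$A(F)\le\operatorname{Lip}_\omega(DF)\le\tfrac43A(F),$$
and $A(F)=\operatorname{Lip}(DF)$ when $\omega(t)=t$. Define
$$\operatorname{Ext}(X,\omega)=\inf\{K:\text{ every jet with }A(f,G)\le1\text{ has an extension with }A(F)\le K\}.$$

### Known results

* In Hilbert spaces, $\operatorname{Ext}(H,t)=1$. See [ALM], and [THG] for finite sets.
* The main theorem of Deck and Mudarra [DM, Theorem 1.2], which builds on [AM17, ALM], assumes that the norm has modulus of smoothness of power type $1+\alpha$ and that $t^\alpha/\omega(t)$ is nondecreasing. It gives a finite upper bound for $\operatorname{Ext}(X,\omega)$, and extensions with $\operatorname{Lip}F=L$. The necessity of superreflexivity is discussed in [ALM, §6].
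* In Hilbert spaces, for increasing unbounded $\omega$, [DM] obtains $A(F)\le2A(f,G)$ and $\operatorname{Lip}_\omega(DF)\le\frac83A(f,G)$. It also gives $\operatorname{Ext}(H,t^\alpha)\le2^{1-\alpha}$.
* In Euclidean $\mathbb R^d$, Zoll and Grimmer [ZG, §3] obtain the better Hölder bound $C_{1+\alpha}$, where
$$C_p=\max_{0\le t\le1}\{(1-t)^p-t^p+pt^{p-1}\}.$$
They remark that further improvements may be possible. The same number occurs in Pinelis's sharp von Bahr–Esseen inequality [Pin].
* The $C^1$ problem was solved for compact sets in $\mathbb R^n$ [AM17], in Hilbert spaces [AM20] and in superreflexive spaces [DM, Theorem 1.6]. For arbitrary subsets of $\mathbb R^n$ it was solved in [AM19], and Mudarra [Mu] obtained $\operatorname{Lip}F=L$ there. I know of no earlier solution for arbitrary sets in infinite dimensions.

### New results

A *martingale* means an $X$-valued martingale $S=(S_0,\dots,S_n)$ on a finite probability space, with $S_0=0$. Put
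$$d_k=S_k-S_{k-1},\qquad c(S)=\sum_k\mathbb E\,\psi(d_k).$$
Let $\kappa(X,\omega)\in[1,\infty]$ be the least constant such that
$$\mathbb E\,\psi(S_n)\le\kappa(X,\omega)\,c(S)\quad\text{for all martingales }S.$$
For $\omega(t)=t^{p-1}$, this is the $p$-th power of the martingale type $p$ constant of $X$.

**Theorem 1.** Let $X$, $\omega$ and the jet be arbitrary, and let $0\le K<\infty$. There is an extension with $A(F)\le K$ if and only if
$$\mathbb E\,m(y+S_n)\le f(y)+Kc(S)\quad\text{for all }y\in E\text{ and all martingales }S.\tag{2}$$
In that case
$$F_K(x)=\sup_S\{\mathbb E\,m(x+S_n)-Kc(S)\}$$
is the least such extension, and $DF_K(X)\subset Q$.

**Theorem 2.** If $\kappa(X,\omega)<\infty$, every jet with $A(f,G)<\infty$ has an extension with $A(F)\le\kappa(X,\omega)A(f,G)$ and $DF(X)\subset Q$. If $\dim X=\infty$ and $\omega$ is unbounded, then
$$\operatorname{Ext}(X,\omega)=\kappa(X,\omega).$$
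If $\dim X=\infty$ and $\omega$ is bounded, then $\frac12\kappa(X,\omega)\le\operatorname{Ext}(X,\omega)\le\kappa(X,\omega)$. Finite sets $E$ suffice for the lower bounds.

**Theorem 3.** Let $H$ be a Hilbert space with $\dim H\ge2$.

(a) $\operatorname{Ext}(H,t^\alpha)=C_{1+\alpha}$ for $0<\alpha\le1$. Thus the bound of [ZG] for $A(F)$ cannot be improved.

(b) $\operatorname{Ext}(L_r[0,1],t)=r-1$ for $2\le r<\infty$, and $\operatorname{Ext}(L_r[0,1],t^{r-1})=C_r$ for $1<r\le2$.

(c) For every modulus, every jet in $H$ with $A(f,G)=M<\infty$ has an extension with
$$A(F)\le2M,\qquad\operatorname{Lip}_\omega(DF)\le\tfrac{16}7M,\qquad DF(H)\subset Q.$$
Neither $2$ nor $16/7$ can be replaced by a smaller constant independent of $\omega$.

Call $X$ *$q$-smoothable* if it has an equivalent norm with modulus of smoothness of power type $q$.

**Theorem 4.** The following are equivalent.

(a) Every jet in $X$ with $A(f,G)<\infty$ has a $C^{1,\omega}$ extension.

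(b) $\kappa(X,\omega)<\infty$.

(c) There are $\alpha\in(0,1]$ and $C<\infty$ such that $X$ is $(1+\alpha)$-smoothable and $\omega(\lambda t)\le C\lambda^\alpha\omega(t)$ for all $\lambda\ge1$, $t>0$.

Below, LUR means locally uniformly rotund. Every reflexive space, and every space with separable dual, has an equivalent norm whose dual norm is LUR [DGZ, Chapters II and VII].

**Theorem 5.** Suppose $X$ has an equivalent norm whose dual norm is LUR. A jet on an arbitrary set $E\subset X$ has a $C^1$ extension if and only if:

(i) $\ell_z(y)\le f(y)$ for all $y,z\in E$, and $m(x)<\infty$ for all $x\in X$;

(ii) whenever $(x,t)$ lies in the closed convex hull $\Gamma$ of the graph of $f$, and $z_k\in E$ satisfy $\ell_{z_k}(x)\to t$, the sequence $G(z_k)$ converges in norm.

If also $L<\infty$, one can take $\operatorname{Lip}F\le L+\varepsilon$ for any $\varepsilon>0$. If the dual of the given norm is LUR, as for Hilbert spaces and $L_r$ with $1<r<\infty$, one can take $\operatorname{Lip}F=L$.

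Conversely, a separable space in which (i) and (ii) are always sufficient has separable dual.

**Theorem 6.** Let $X$ be any Banach space, $E$ compact and $G$ continuous. There is a $C^1$ extension if and only if $\ell_z(y)\le f(y)$ for all $y,z\in E$, with equality only when $G(y)=G(z)$. One can take $DF$ uniformly continuous and $DF(X)\subset Q$.

We do not determine $\operatorname{Ext}(X,\omega)$ exactly for general finite-dimensional spaces or general bounded moduli. Nor do we determine the best constant for $\operatorname{Lip}_{t^\alpha}(DF)$ at a fixed $\alpha<1$.

## 2. The least extension

We use the Bellman function method of Burkholder, which also underlies Pisier's renorming theorem [Pis].

**Lemma 2.1.** Let $g:X\to(-\infty,\infty]$ be convex, with a continuous affine minorant. Set
$$B_Kg(x)=\sup_S\{\mathbb E\,g(x+S_n)-Kc(S)\}.$$

(a) If $F\ge g$ is differentiable and convex with $A(F)\le K$, then $B_Kg\le F$.

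(b) If $B_Kg$ is finite at one point, then it is a real-valued differentiable convex majorant of $g$, and $A(B_Kg)\le K$.

*Proof.* (a) Since $\mathbb E\,DF(x+S_{k-1})d_k=0$, we have
$$\mathbb EF(x+S_k)\le\mathbb EF(x+S_{k-1})+K\,\mathbb E\psi(d_k).$$
Sum over $k$ and use $g\le F$.

(b) The function $B=B_Kg$ is a supremum of convex functions, and $S=0$ gives $B\ge g$. Let $d$ be a finitely valued random vector with mean zero. Consider martingales that take the first step $d$ and then continue with an arbitrary martingale chosen according to the value of $d$. Taking the supremum over these continuations gives
$$\mathbb EB(x+d)\le B(x)+K\,\mathbb E\psi(d).\tag{3}$$

Suppose $B(x_0)<\infty$, and let $a\le g$ be continuous and affine. Taking $d=\pm h$ gives
$$B(x_0+h)\le2B(x_0)+2K\psi(h)-a(x_0-h).$$
So $B$ is bounded on bounded sets, and hence continuous.

Fix $x$ and $\xi\in\partial B(x)$. In (3), let $d=h$ with probability $\varepsilon/(1+\varepsilon)$, and $d=-\varepsilon h$ otherwise. Since $B(x-\varepsilon h)\ge B(x)-\varepsilon\xi(h)$, we obtain
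$$0\le B(x+h)-B(x)-\xi(h)\le K\psi(h)+K\psi(\varepsilon h)/\varepsilon.$$
The last term tends to $0$ with $\varepsilon$. As $\psi(h)=o(\|h\|)$, it follows that $DB(x)=\xi$ and $A(B)\le K$. ∎

**Proof of Theorem 1.** If $F$ is an extension with $A(F)\le K$, Lemma 2.1(a) gives $F_K\le F$. This proves the necessity of (2) and the minimality of $F_K$.

Conversely, (2) says that $F_K\le f$ on $E$. By Lemma 2.1(b), $F_K$ is then an extension with $A(F_K)\le K$.

Let $\pi(h)=\sup_{y\in E}G(y)h$. The inequality $m(x+h)\le m(x)+\pi(h)$ passes to $F_K$. Hence $DF_K(x)h\le\pi(h)$ for all $h$, and Hahn–Banach separation gives $DF_K(x)\in Q$. ∎

**Upper bound in Theorem 2.** If $A(f,G)=M$, then $m(y+h)\le f(y)+G(y)h+M\psi(h)$ for $y\in E$. Therefore
$$\mathbb E\,m(y+S_n)\le f(y)+M\,\mathbb E\psi(S_n),\tag{4}$$
and (2) holds with $K=M\kappa(X,\omega)$. ∎

## 3. Lower bounds

We choose the tangent planes first and their points of tangency afterwards. Suppose continuous affine functions $a_j$, with slopes $\xi_j$, and distinct points $y_j$ satisfy
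$$a_i\le P_j:=a_j+\psi(\cdot-y_j)\quad\text{for all }i,j.\tag{5}$$
Then $f(y_j)=a_j(y_j)$, $G(y_j)=\xi_j$ defines a jet with $A(f,G)\le1$ and $m=\sup_j a_j$.

**Lemma 3.1.** Let $(a_i)$ be a finite family of continuous affine functions whose slopes satisfy $\|\xi_i-\xi_j\|<\sup\omega$. Fix $j$, and suppose some $e\in X$ satisfies $\xi_j(e)>\xi_i(e)$ for all $i\ne j$. Then for $y_j=te$ with $t$ large, $a_i+1\le P_j$ for all $i\ne j$.

*Proof.* We have
$$a_i(x)-P_j(x)\le(a_i-a_j)(te)+\sup_{s\ge0}\{s\|\xi_i-\xi_j\|-\varphi(s)\}.$$
The supremum is finite, and the first term tends to $-\infty$. ∎

At a point $y_j$ chosen in this way, $a_j$ is strictly larger than every other $a_i$. So the chosen points are distinct.

**Lemma 3.2.** Let $V\subset X$ be finite, $0<\theta<1$ and $\varepsilon>0$. For $v\in V$, let $b_v\le\psi$ be continuous and affine with $b_v(v)=\psi(v)$. There is $\theta'\in(0,\theta)$ such that, for all sufficiently small $\eta_v\in X^*$, the functions $a_v=\theta'b_v+\eta_v-\varepsilon/2$ satisfy
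$$a_v\le\theta\psi,\qquad a_v(v)\ge\theta\psi(v)-\varepsilon.$$
If $\dim X=\infty$, their slopes can be made linearly independent modulo any given finite-dimensional subspace of $X^*$.

*Proof.* Choose $\theta'$ with $(\theta-\theta')\psi(v)\le\varepsilon/4$ on $V$. The second inequality then holds for small $\eta_v$. Since $\psi(x)\ge\varphi(1)\|x\|$ for $\|x\|\ge1$, small $\eta_v$ also satisfy $\eta_v-\varepsilon/2\le(\theta-\theta')\psi$. This gives the first inequality. For the last assertion, choose the $\eta_v$ successively, using that finite-dimensional subspaces have empty interior. ∎

**Lower bounds in Theorem 2.** Fix $0<\theta<1$, with $\theta<1/2$ if $\omega$ is bounded. Let $S$ be a martingale, and let $V$ be the set of nonzero values of $S_n$. Take the functions $a_v$ of Lemma 3.2, with linearly independent slopes. Add $a_0=0$ with $y_0=0$.

Since $a_v\le\theta\psi$, condition (5) holds for $j=0$, and all slopes have norm at most $\theta\sup\omega$. Differences of slopes therefore have norm less than $\sup\omega$. By linear independence, Lemma 3.1 applies to each $v\in V$. We obtain a finite jet with $A(f,G)\le1$ and $f(0)=0$.

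If $K>\operatorname{Ext}(X,\omega)$, then (2) at $y=0$ gives
$$\theta\,\mathbb E\psi(S_n)-\varepsilon\le\mathbb E\,m(S_n)\le Kc(S).$$
As $\varepsilon$ and $S$ are arbitrary, $\theta\kappa(X,\omega)\le\operatorname{Ext}(X,\omega)$. This completes the proof of Theorem 2. ∎

We also need the following variant:
$$\operatorname{Ext}(X,\omega)\ge\kappa(\mathbb R,\omega)\quad\text{if }\dim X\ge2\text{ and }\omega\text{ is unbounded}.\tag{6}$$
To prove it, let $S$ take values in a line $\mathbb Re$, and choose $e^*$ with $\|e\|=\|e^*\|=e^*(e)=1$. For $v=se$, choose $b_v$ with slope $t_ve^*$, where $t_v=\operatorname{sgn}(s)\omega(|s|)$. An unbounded modulus is strictly increasing, so the $t_v$ are distinct and nonzero.

Take $\eta_v=\delta t_v^2\eta$, where $\eta$ is linearly independent of $e^*$ and $\delta>0$ is small. The slopes of the $a_v$, together with $0$, are now distinct points of a parabola. Each can therefore be strictly separated from the others by an element of $X$. Lemma 3.1 applies, and the rest of the argument is unchanged.

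## 4. Proof of Theorem 3

### Parts (a) and (b)

Let $\omega(t)=t^{p-1}$ with $1<p\le2$. Suppose that $\psi$ is differentiable with $A(\psi)<\infty$, and that the surjective linear isometries of $X$ have a dense orbit in the unit sphere. We claim that
$$\kappa:=\kappa(X,\omega)=A(\psi).\tag{7}$$

Lemma 2.1(a), with $g=F=\psi$, gives $\kappa\le A(\psi)$. Conversely, $B_\kappa\psi(0)=0$, so Lemma 2.1(b) applies. The function $B_\kappa\psi$ is continuous, $p$-homogeneous and invariant under surjective linear isometries. Hence it equals $\gamma\psi$ for some $\gamma\ge1$, and $\gamma A(\psi)\le\kappa$. This proves (7).

The orbit condition holds in $\mathbb R$ and in Hilbert spaces. It also holds in $L_r[0,1]$. Indeed, if $\|g\|_r=1$ and $g\ne0$ a.e., put $\tau(t)=\int_0^t|g|^r$. Then $h\mapsto g\cdot(h\circ\tau)$ is a surjective isometry taking $1$ to $g$.

It remains to compute $A(\psi)$. On $\mathbb R$, homogeneity gives
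$$A(\psi)=\sup_{t\in\mathbb R}\{|t-1|^p-|t|^p+p\operatorname{sgn}(t)|t|^{p-1}\}.$$
For $t\notin(0,1)$ the expression is at most $1$, its value at $0$, because $\psi'$ has Hölder constant $1$ on each half-line. So $A(\psi)=C_p$.

In a Hilbert space the case $p=2$ is immediate, so let $p<2$. Take $\|h\|=1$, $\|x\|=t>0$ and $\langle x,h\rangle=ts$. We must maximize
$$(t^2+2ts+1)^{p/2}-t^p-pt^{p-1}s,\qquad -1\le s\le1.$$
The endpoints are the one-dimensional case. An interior critical point has $s=-1/(2t)$ and $t>1/2$. Its value is $\frac p2t^{p-2}\le p2^{1-p}\le C_p$. So again $A(\psi)=C_p$. Together with (6), (7) and Theorem 2, this proves (a).

In $L_r$ with $p=r\le2$, integrating the scalar inequality gives $A(\psi)\le C_r$, and constant functions give equality.

In $L_r$ with $r\ge2$ and $p=2$, the second derivative of $\psi$ at a unit vector $x$ in direction $h$ is
$$(r-1)\int|x|^{r-2}h^2-(r-2)\Big(\int|x|^{r-2}xh\Big)^2\le(r-1)\|h\|_r^2.$$
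Equality holds when $x=1$, $|h|=1$ and $\int h=0$. Hence $A(\psi)=r-1$. Now (7) and Theorem 2 give (b).

### Part (c): the estimates

Put $\tilde\omega(t)=2\omega(t/2)$. Its primitive is $\tilde\varphi(t)=4\varphi(t/2)\le2\varphi(t)$. We claim that
$$\|\nabla\psi(x)-\nabla\psi(y)\|\le\tilde\omega(\|x-y\|).\tag{8}$$

Fix $\|x\|=s$ and $\|y\|=t$. Since $\nabla\psi(x)=\omega(\|x\|)x/\|x\|$, both $\|\nabla\psi(x)-\nabla\psi(y)\|^2$ and $\|x-y\|^2$ are affine in the cosine of the angle between $x$ and $y$. The function $u\mapsto\tilde\omega(\sqrt u)^2$ is concave, being an infimum of functions $(a+b\sqrt u)^2$ with $a,b\ge0$. So it suffices to check (8) for collinear $x,y$. There it follows from
$$\omega(s)+\omega(t)\le\tilde\omega(s+t),\qquad|\omega(s)-\omega(t)|\le\omega(|s-t|)\le\tilde\omega(|s-t|).$$

Integrating (8) and applying Lemma 2.1(a) for the modulus $\tilde\omega$, we get
$$\mathbb E\psi(S_n)\le\sum_k\mathbb E\tilde\varphi(\|d_k\|).$$
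By (4), Theorem 1 applies with modulus $\tilde\omega$ and $K=M$. It gives an extension with $DF(H)\subset Q$ and
$$F(x+h)\le F(x)+DF(x)h+M\tilde\varphi(\|h\|).$$
In particular $A(F)\le2M$.

We now use the two-point argument of [DM, Theorem 3.2]. Let $T_y,T_z$ be the tangent affine functions of $F$ at two points $y,z$, with distance $d>0$ and midpoint $w$. If $\|v\|=7d/2$, then
$$(T_y-T_z)(w+v)\le M\tilde\varphi(4d),\qquad(T_z-T_y)(w-v)\le M\tilde\varphi(4d).$$
Add these inequalities, maximize over $v$, and use (1):
$$7d\,\|DF(y)-DF(z)\|\le8M\varphi(2d)\le16Md\,\omega(d).$$

### Part (c): optimality

Taking $t=\alpha$ in the definition of $C_{1+\alpha}$ shows that $\liminf_{\alpha\to0}C_{1+\alpha}\ge2$. So $2$ is optimal by (a).

For $16/7$ we construct a four-point jet on $\mathbb R$. It can be placed on a line in $H$, with gradients parallel to that line. For $0<\varepsilon<1/2$ let
$$\omega(t)=t+6\min(t/\varepsilon,1),\qquad\text{so that}\qquad\varphi(t)\ge t^2/2+6t-3\varepsilon.$$
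Consider the affine functions
$$a_\pm(x)=\pm2x-1,\qquad b_\pm(x)=\pm8x-4-3\varepsilon.$$
Assign the points $\pm1/2$ to $a_\pm$. With $s=x-1/2$,
$$a_+(x)+\varphi(|s|)\ge2s+6|s|+s^2/2-3\varepsilon.$$
The right side dominates each of
$$a_-=-2s-2,\qquad b_+=8s-3\varepsilon,\qquad b_-=-8s-8-3\varepsilon.$$
For $b_-$ and $s<0$ the difference is $(s+4)^2/2$, and the other cases are immediate. By symmetry, (5) holds at both points $\pm1/2$.

The slopes $\pm8$ are the extreme ones, so Lemma 3.1 supplies points for $b_\pm$. We obtain a jet with $A(f,G)\le1$.

Every extension satisfies $F(\pm\frac12)=0$ and $F(\pm(\frac12+\sqrt\varepsilon))\ge8\sqrt\varepsilon-3\varepsilon$. By convexity, $\pm F'(\pm(\frac12+\sqrt\varepsilon))\ge8-3\sqrt\varepsilon$. Hence
$$\operatorname{Lip}_\omega(F')\ge\frac{16-6\sqrt\varepsilon}{7+2\sqrt\varepsilon},$$
which tends to $16/7$ as $\varepsilon\to0$. ∎

## 5. Proof of Theorem 4

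By (1), statements (a) and (b) are unaffected by passing to an equivalent norm or to a comparable modulus.

### (c) implies (a)

Put
$$\omega_1(t)=\inf_{s>0}\omega(s)\big(1+(t/s)^\alpha\big).$$
This is a modulus, $\omega/C\le\omega_1\le2\omega$, and $t^\alpha/\omega_1(t)$ is nondecreasing. Apply [DM, Theorem 1.2] to $\omega_1$ and the smooth equivalent norm.

### (a) implies (b)

In finite dimensions (b) always holds, since (8) gives $\kappa\le2$ for a Euclidean norm. So suppose $\dim X=\infty$ and $\kappa(X,\omega)=\infty$. We construct a jet with $A(f,G)\le1$ that has no $C^{1,\omega}$ extension.

Start with $a_0=0$ and $y_0=0$. Suppose that after stage $k-1$ we have a finite family satisfying (5), such that for $j\ne0$ the slopes are linearly independent, $a_j\le\psi/3$, and $P_j\ge1$. Then
$$a_j(x)=2a_j(0)-a_j(-x)\ge2a_j(0)-\psi(x)/3.$$
Also $\psi(x-y_j)/\psi(x)\to1$ as $\|x\|\to\infty$, by (1). Hence there is $\theta\in(0,1/3]$ such that $P_j>\theta\psi$ for all $j\ne0$.

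Choose a martingale $S$ with $\theta\,\mathbb E\psi(S_n)>2k\,c(S)$. Apply Lemma 3.2 to the nonzero values of $S_n$, with $\varepsilon=\frac\theta2\mathbb E\psi(S_n)$, keeping all nonzero slopes linearly independent. The new functions lie below every old $P_j$. Use Lemma 3.1 for the enlarged family to choose their points. The inductive conditions persist, and the points remain distinct.

The union of all stages satisfies (5). For each $k$, some martingale has $\mathbb E\,m(S_n)>k\,c(S)$. So (2) fails at $y=0$ for every $K$.

### (b) implies (c)

We use two results of Pisier [Pis, §3]. Martingales on finite probability spaces suffice in both. See also [Ga] for related Orlicz-type inequalities.

* **(P1)** If $1<q\le2$ and $\mathbb E\|S_n\|^q\le C\sum\mathbb E\|d_k\|^q$ for all martingales, then $X$ is $q$-smoothable.
* **(P2)** If $1<r\le2$ and $(\mathbb E\|S_n\|^2)^{1/2}\le Cn^{1/r}\max_k\|d_k\|_\infty$ for all martingales, then $X$ is $q$-smoothable for every $1<q<r$.

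Write $v(S)=(\sum\mathbb E\|d_k\|^2)^{1/2}$. Let $T_n$ be the least constant such that $(\mathbb E\|S_n\|^2)^{1/2}\le T_nv(S)$ for martingales of length $n$. The sequence $T_n$ is nondecreasing. Splitting a martingale into blocks gives $T_{nk}\le T_nT_k$.

**Lemma 5.1.** If $B\ge1$ and $\mathbb E\|S_n\|\le Bv(S)$ for all martingales of length $n$, then $T_n\le108B$.

*Proof.* This is the good-$\lambda$ argument of Burkholder and Gundy; see [Bu]. Put
$$S^*=\max_k\|S_k\|,\qquad s_k^2=\sum_{j\le k}\mathbb E(\|d_j\|^2\mid\mathcal F_{j-1}),\qquad W=\max\big(Bs_n,\max_k\|d_k\|\big).$$
Then $\mathbb EW^2\le2B^2v(S)^2$.

Fix $a>0$ and $\delta=1/18$. Let $\tau$ be the first $k$ with $\|S_k\|>a$, and define
$$S_k'=\sum_{j\le k}\mathbf 1_{\{\tau<j,\ Bs_j\le\delta a\}}\,d_j.$$
Conditionally on $\{\tau=i\}$, this is a martingale with $v(S')\le\delta a/B$. Therefore $\mathbb E\|S_n'\|\le\delta a\,\mathbb P(S^*>a)$.

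On $\{S^*>3a,\ W\le\delta a\}$ we have $\|S_\tau\|\le2a$, and $S_k'=S_k-S_\tau$ for $k\ge\tau$. So $\max_k\|S_k'\|>a$ on this event. Doob's inequality gives
$$\mathbb P(S^*>3a)\le\delta\,\mathbb P(S^*>a)+\mathbb P(W>\delta a).$$
Integrating against $2a\,da$ yields $\mathbb E(S^*)^2\le18^3\,\mathbb EW^2\le(108B)^2v(S)^2$. ∎

Now let $K=\kappa(X,\omega)<\infty$. For $\lambda\ge1$ set
$$\rho(\lambda)=\sup_{t>0}\frac{\varphi(\lambda t)}{\varphi(t)},\qquad p=\inf_{\lambda>1}\frac{\log\rho(\lambda)}{\log\lambda}\in[1,2].$$
The function $\rho$ is nondecreasing and submultiplicative. So $\rho(\lambda)\ge\lambda^p$, and $\rho(\lambda)=O(\lambda^q)$ for every $q>p$. By (1), it suffices to find $q\in(1,2]$ such that $\rho(\lambda)=O(\lambda^q)$ and $X$ is $q$-smoothable.

*Case 1: $\rho(\lambda)\le C\lambda^p$ for all $\lambda\ge1$.* Then $p>1$, because $\varphi(t)=o(t)$ at $0$. Given a martingale, rescale it so that all nonzero values of $\|S_n\|$ and $\|d_k\|$ lie in some interval $[1,\lambda]$. Choose $t$ with $\varphi(\lambda t)\ge\frac12\lambda^p\varphi(t)$. For $1\le s\le\lambda$,
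$$\frac{s^p\varphi(t)}{2C}\le\frac{\varphi(\lambda t)}{C(\lambda/s)^p}\le\varphi(st)\le Cs^p\varphi(t).$$
Applying the definition of $K$ to $tS$ gives $\mathbb E\|S_n\|^p\le2C^2K\sum\mathbb E\|d_k\|^p$. By (P1), we may take $q=p$.

*Case 2: $\rho(\lambda)/\lambda^p$ is unbounded.* Then $p<2$. Take $\lambda$ for which this ratio is large. Choose an integer $n\ge2$ and then $t>0$ such that
$$2Kn<\rho(\lambda)\le4Kn,\qquad\varphi(\lambda t)>2Kn\,\varphi(t).$$
Let $S$ have length $n$ and $v(S)^2=n$. Jensen's inequality and $\varphi(st)\le(1+s^2)\varphi(t)$ give
$$\varphi(t\,\mathbb E\|S_n\|)\le K\sum_k\mathbb E\varphi(t\|d_k\|)\le2Kn\,\varphi(t)<\varphi(\lambda t).$$
By homogeneity, Lemma 5.1 applies with $B=\lambda/\sqrt n$. Here $B\ge1$ because $\lambda^2\ge\rho(\lambda)>n$. Thus
$$\frac{T_n}{n^{1/p-1/2}}\le108\Big(\frac{4K\lambda^p}{\rho(\lambda)}\Big)^{1/p}<1$$
for a suitable $\lambda$.

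Hence $T_n\le n^{1/r-1/2}$ for some $r\in(p,2]$. Submultiplicativity gives $T_N\le\sqrt n\,N^{1/r-1/2}$ for all $N$. By (P2), any $q\in(p,r)$ works. ∎

## 6. $C^1$ extension from arbitrary sets

We need a form of Šmulyan's lemma.

**Lemma 6.1.** Let $g=\sup_ia_i$ be a real-valued supremum of continuous affine functions with slopes $\xi_i$.

(a) Suppose $g$ is differentiable at $x$, and $\eta_k(h)\le g(x+h)-g(x)+\varepsilon_k$ for $\|h\|\le1$, where $\varepsilon_k\to0$. Then $\eta_k\to Dg(x)$ in norm.

(b) If $\xi_{i_k}$ converges in norm whenever $a_{i_k}(x)\to g(x)$, then $g$ is differentiable at $x$.

*Proof.* The function $g$ is continuous, being finite, convex and lower semicontinuous on a Banach space. For (a), take the supremum over $\|h\|=\delta$ of $(\eta_k-Dg(x))h$, divide by $\delta$, let $k\to\infty$, and then let $\delta\to0$.

In (b), interlacing sequences shows that the limit $\xi$ is always the same. It is a subgradient at $x$. Given $0\ne h_k\to0$, choose $i_k$ with $a_{i_k}(x+h_k)\ge g(x+h_k)-\|h_k\|^2$. These slopes are bounded, since $g$ is bounded near $x$. So $a_{i_k}(x)\to g(x)$, and
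$$0\le g(x+h_k)-g(x)-\xi(h_k)\le(\xi_{i_k}-\xi)(h_k)+\|h_k\|^2=o(\|h_k\|).\qquad∎$$

The main step is a sandwich theorem. Its proof averages conjugate functions, in the spirit of Asplund averaging.

**Proposition 6.2.** Suppose $X$ has an equivalent norm whose dual norm is LUR. Let $m:X\to\mathbb R$ be continuous and convex. Let $U\ge m$ be proper, convex and lower semicontinuous. If $m$ is differentiable at every point of $\{m=U\}$, then there is a convex $F\in C^1(X)$ with $m\le F\le U$.

*Proof.* We may assume that the dual norm is LUR. It is then strictly convex, and
$$\xi_k\xrightarrow{w^*}\xi\ \text{ and }\ \limsup\|\xi_k\|\le\|\xi\|\quad\Longrightarrow\quad\|\xi_k-\xi\|\to0.\tag{9}$$

**Reduction to continuous $U$.** For $\lambda$ at least some $\lambda_0$, the functions
$$U_\lambda(x)=\inf_w\{U(w)+\lambda\|x-w\|\}\tag{10}$$
are finite, convex and $\lambda$-Lipschitz. They increase to $U$ as $\lambda\to\infty$. The function $\sum_{n\ge1}2^{-n}\max(m,U_{\lambda_0+n})$ is convex and locally bounded. It lies between $m$ and $U$, and it equals $m$ exactly on $\{m=U\}$. Replacing $U$ by this function, we may assume that $U$ is finite and continuous.

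**Construction.** Let $a=U^*\le b=m^*$ be the Fenchel conjugates on $X^*$. Choose $r\in(0,1]$ and $\mu$ such that $m(x)\le\mu$ for $\|x\|\le r$. For $n\ge1$ define
$$b_n(\xi)=\sup_{\|x\|\le n}\{\xi(x)-m(x)\},\qquad\sigma(\xi)=r\sqrt{1+\|\xi\|^2}-\mu-2,$$
$$w_n=\big(1-\tfrac1n\big)b_n+\tfrac1n\sigma.$$
Then $\sigma+1\le b_n\uparrow b$. Each $w_n$ is strictly convex, $n$-Lipschitz and weak\* lower semicontinuous. Moreover $w_n<b$, and $w_n\to b$ pointwise. Put
$$u=\sum_{n\ge1}2^{-n}\max(a,w_n),\qquad F(x)=\sup_{\xi\in X^*}\{\xi(x)-u(\xi)\}.$$
The functions $\max(a,w_n)$ are uniformly bounded below, so $u$ is convex and weak\* lower semicontinuous. Since $a\le u\le b$, we have $m\le F\le U$. In particular $F$ is continuous.

Fix $x$, and let $\xi_k(x)-u(\xi_k)\to F(x)$. The sequence $(\xi_k)$ is bounded, because $F$ is bounded near $x$. By Lemma 6.1(b), it suffices to prove that $(\xi_k)$ converges in norm.

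**Case A: $m(x)=U(x)$.** The numbers
$$\max(a,w_n)(\xi_k)-\xi_k(x)+m(x)$$
are nonnegative, by the Fenchel inequality for $U$. Their sum with weights $2^{-n}$ tends to $0$ as $k\to\infty$. Hence, for each $n$,
$$\limsup_k\,[w_n(\xi_k)-\xi_k(x)+m(x)]\le0.$$

Fix an integer $N\ge\|x\|+1$. For $n\ge N$ we have $w_n\ge b_N-\frac1n(b_N-\sigma)$, and $b_N-\sigma$ is bounded along $(\xi_k)$. Letting $n\to\infty$ gives
$$\limsup_k\,[b_N(\xi_k)-\xi_k(x)+m(x)]\le0.$$
Thus $\xi_k(h)\le m(x+h)-m(x)+o(1)$ uniformly for $\|h\|\le1$. By Lemma 6.1(a), $\xi_k\to Dm(x)$.

**Case B: $m(x)<U(x)$.** Let $D$ be the set of maximizers of $\xi\mapsto\xi(x)-u(\xi)$. It is convex and contains every weak\* cluster point of $(\xi_k)$.

*We claim that $a(\xi)<b(\xi)$ for every $\xi\in D$.* Suppose instead that $a(\xi)=b(\xi)$. Both then equal the finite number $u(\xi)$, and $\xi(x)-a(\xi)\le m(x)<U(x)$. So there is $\eta$ with
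$$\gamma:=[\eta(x)-a(\eta)]-[\xi(x)-a(\xi)]>0.$$
For $0<t<1$, let $\zeta_t=(1-t)\xi+t\eta$ and $\alpha_t=(1-t)a(\xi)+ta(\eta)$. Since $a(\zeta_t)\le\alpha_t$,
$$u(\zeta_t)\le\alpha_t+\sum_n2^{-n}\big(w_n(\zeta_t)-\alpha_t\big)_+.$$
Because $w_n(\xi)<a(\xi)$, the $n$-th positive part vanishes for small $t$. For every $t$ it is at most $t\,(n\|\eta-\xi\|+|a(\eta)-a(\xi)|)$. By dominated convergence the sum is $o(t)$. Therefore
$$\zeta_t(x)-u(\zeta_t)\ge F(x)+t\gamma-o(t),$$
which is impossible. This proves the claim.

So for each $\xi\in D$ there is $n$ with $w_n(\xi)>a(\xi)$. If $D$ contained two points, apply this to their midpoint. Strict convexity of $w_n$ would make the midpoint inequality strict for $\max(a,w_n)$, and hence for $u$. But $u$ is affine on $D$. Thus $D=\{\xi\}$.

It follows that $\xi_k\to\xi$ weak\*, and $u(\xi_k)\to u(\xi)$. Fix $n$ with $w_n(\xi)>a(\xi)$. The sum of the other terms of $u$ is weak\* lower semicontinuous, so $\limsup_k w_n(\xi_k)\le w_n(\xi)$. Since $b_n$ is also weak\* lower semicontinuous, $\limsup_k\sigma(\xi_k)\le\sigma(\xi)$. Now (9) gives norm convergence. ∎

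### Proof of Theorem 5

**Necessity.** An extension satisfies $m\le F$, which gives (i). It also satisfies $F(x)\le t$ for $(x,t)\in\Gamma$. In the situation of (ii), we therefore have $\ell_{z_k}(x)\to F(x)$. Since $\ell_{z_k}\le F$, Lemma 6.1(a) gives $G(z_k)\to DF(x)$.

**Sufficiency.** By (i), $m$ is continuous and equals $f$ on $E$. Let $U$ be the function whose epigraph is
$$\overline{\operatorname{conv}}\{(y,t):y\in E,\ t\ge f(y)\}.$$
Then $m\le U$, and $U\le f$ on $E$.

Suppose $m(x)=U(x)$. There are points $(x_k,t_k)$ in the convex hull of the graph of $f$ with $x_k\to x$ and $\limsup t_k\le m(x)$. As $t_k\ge m(x_k)\to m(x)$, we get $(x,m(x))\in\Gamma$. By (ii) and Lemma 6.1(b), $m$ is differentiable at $x$. Proposition 6.2 now gives an extension.

**Lipschitz bounds.** Let $\lambda\ge L$, and define $U_\lambda$ by (10), using the given norm. Then $m\le U_\lambda\le U$. A real-valued convex function lying below a $\lambda$-Lipschitz function on $X$ is itself $\lambda$-Lipschitz. So, by Proposition 6.2 for the pair $m,U_\lambda$, it suffices to show that $m$ is differentiable at each $x$ with $m(x)=U_\lambda(x)<U(x)$.

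At such a point, choose $x_k$ with $U(x_k)+\lambda\|x-x_k\|\to m(x)$. Lower semicontinuity of $U$ gives $\liminf\|x-x_k\|>0$. Every $\xi\in\partial m(x)$ satisfies
$$\xi(x-x_k)\ge m(x)-U(x_k)=\lambda\|x-x_k\|+o(1).$$
Hence $\lambda\le\|\xi\|\le L$. If $\lambda>L$, there are no such points.

Suppose $\lambda=L$ and the dual norm is LUR. Then $\partial m(x)$ is a convex subset of a sphere, so it is a single point $\xi$. If $\ell_{z_k}(x)\to m(x)$, every weak\* cluster point of $G(z_k)$ lies in $\partial m(x)$. So $G(z_k)\to\xi$ weak\*, and in norm by (9). Lemma 6.1(b) shows that $m$ is differentiable at $x$.

**The converse for separable spaces.** By Partington's theorem [Pa], every Banach space has an equivalent norm with property $\beta$. This means that there are $0\le\beta<1$ and unit vectors $x_i\in X$, $\xi_i\in X^*$ with
$$\xi_i(x_i)=1,\qquad|\xi_i(x_j)|\le\beta\quad(i\ne j),\qquad\|x\|=\sup_i|\xi_i(x)|.$$
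Take $E=\{\pm x_i\}$, $f=1$ and $G(\pm x_i)=\pm\xi_i$. Then $\ell_z=G(z)$ and $m=\|\cdot\|$, so (i) holds.

For $z\in E$, the inequality
$$\|x-z\|\le\frac2{1-\beta}\big(1-\ell_z(x)\big)$$
holds for $x\in E$, and hence for $x\in\overline{\operatorname{conv}}E$. So in (ii) we have $z_k\to x$. Since $E$ is $(1-\beta)$-separated, $(z_k)$ is eventually constant, and (ii) holds.

An extension is a $C^1$ function $F\ge\|\cdot\|$. Composing it with a smooth cutoff gives a $C^1$ bump function. A separable space with such a bump has separable dual [DGZ, Chapter II]. ∎

**Example.** The conclusion $\operatorname{Lip}F=L$ needs some hypothesis on the norm. In $\ell_1^2$, restrict the jet of $m(x)=|x_1|+x_2$ to $E=\{(\pm e^s,s):s\le0\}$. Here $L=1$. On $\Gamma$ we have $t\ge x_2+e^{x_2}$ and $t\ge m(x)$. So (ii) concerns only points with $t=m(x)$ and $x_1\ne0$, and it holds.

However, a $1$-Lipschitz extension would satisfy $F(0,0)\le F(0,s)-s\le e^s$ for all $s\le0$. It would then touch $m$ from above at the origin, where $m$ has a corner.

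## 7. Compact sets: proof of Theorem 6

For necessity, convexity gives $\ell_z\le F$. If $\ell_z(y)=f(y)$, then $G(z)\in\partial F(y)=\{G(y)\}$.

For sufficiency we construct the conjugate function first, as in [THG]. The hypothesis makes $f$ Lipschitz. So $\Delta(y,z)=f(y)-\ell_z(y)$ is continuous and nonnegative on $E\times E$.

The norm-closed convex hull of $G(E)$ is norm compact, and therefore equals $Q$. Choose a sequence $(x_n)$ in the unit ball of $X$ that separates the points of $Q$, and put
$$q(\xi)=\sum_n2^{-n}\xi(x_n)^2.$$
For each $j\ge1$, $\Delta$ is positive on the compact set $\{(y,z):q(G(y)-G(z))\ge1/j\}$. So there is $c_j\in(0,1]$ such that
$$\Delta(y,z)\ge c_j\big(q(G(y)-G(z))-1/j\big)_+\quad\text{on }E\times E.$$
The function $\theta(t)=\sum_j2^{-j}c_j(t-1/j)_+$ is continuous, convex and strictly increasing on $[0,\infty)$. It satisfies $\theta(q(G(y)-G(z)))\le\Delta(y,z)$. Define
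$$u(\xi)=\max_{y\in E}\big\{\xi(y)-f(y)+\theta\big(q(\xi-G(y))\big)\big\}\quad(\xi\in Q),$$
$$F(x)=\max_{\xi\in Q}\{\xi(x)-u(\xi)\}.$$

Since $u(\xi)\ge\xi(y)-f(y)$, we have $F\le f$ on $E$. The choice of $\theta$ gives $u(G(z))\le G(z)z-f(z)$ for $z\in E$. Hence $F\ge m$.

The function $u$ is continuous. It is strictly convex on $Q$, being an attained maximum of strictly convex functions. So the maximum defining $F(x)$ is attained at a unique point $\xi_x\in Q$, which is a subgradient of $F$ at $x$. Comparing $\xi_x$ and $\xi_{x'}$ with their midpoint gives
$$u(\xi_x)+u(\xi_{x'})-2u\Big(\frac{\xi_x+\xi_{x'}}2\Big)\le\tfrac12(\xi_x-\xi_{x'})(x-x')\le L\|x-x'\|.$$
For each $\varepsilon>0$, compactness and strict convexity bound the left side below by a positive constant whenever $\|\xi_x-\xi_{x'}\|\ge\varepsilon$. Thus $x\mapsto\xi_x$ is uniformly continuous. Finally,
$$0\le F(x+h)-F(x)-\xi_x(h)\le(\xi_{x+h}-\xi_x)(h),$$
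so $DF(x)=\xi_x\in Q$. Hence $F$ is the required extension. ∎
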